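\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\U}{\mathcal U}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hk}[1]{(\mathrm H_{#1})}
\newcommand{\Ok}[1]{(\mathrm O_{#1})}

\title{Products of Full-Scattering Systems and the FC-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

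\begin{document}

\begin{abstract}
Xu proved that finite products of full-scattering maps are full-scattering.
We determine the exact range of this theorem. Call a system
$k$-full-scattering if the defining condition holds for covers with at most
$k$ members. For a countably infinite group $G$ and any $2\leq k\leq\infty$,
the $k$-full-scattering $G$-systems are closed under products if and only if
the FC-center of $G$ is infinite. When it is finite, the power $X^{k!}$, and
no smaller one, decides whether all powers of $X$ are $k$-full-scattering.
We also show that the orders $k$ form a strict hierarchy over every group, and
that the inverse of a full-scattering homeomorphism need not be
full-scattering.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a countably infinite group, and a \emph{$G$-system} is a
nonempty compact metric space $X$ on which $G$ acts by homeomorphisms.
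Products carry the diagonal action. For a finite open cover $\U$ of $X$ and a
finite set $F\subset G$, put
\[
 p(\U,F)=N\Bigl(\bigvee_{g\in F}g^{-1}\U\Bigr),
\]
where $N(\cdot)$ is the minimal size of a subcover. A cover is
\emph{non-trivial} if none of its members is dense. For $2\leq k<\infty$ we
call $X$ \emph{$k$-full-scattering} if
\begin{equation}\label{eq:def}
 \sup\{p(\U,F):F\subset C\text{ finite}\}=\infty
\end{equation}
for every infinite $C\subset G$ and every non-trivial open cover $\U$ with at
most $k$ members. If this holds for all $k$, then $X$ is
\emph{full-scattering}, or $\infty$-full-scattering. For a continuous
surjection $T\colon X\to X$, the same definitions apply to $(X,T)$, with $C$
ranging over the infinite subsets of $\Zp=\{0,1,2,\ldots\}$.

Scattering was introduced by Blanchard, Host and Maass \cite{BHM}, and
full-scattering of maps by Huang and Ye \cite{HY}. Recall that $(X,T)$ is
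\emph{$\Delta^*$-transitive} if, for all nonempty open $U,V$ and every
infinite $C\subset\Zp$, there are $c<c'$ in $C$ with
$U\cap T^{-(c'-c)}V\neq\varnothing$. It is \emph{$\Delta^*$-mixing} if its
square has this property. Huang and Ye showed that full-scattering lies
between mixing and $\Delta^*$-mixing. They asked whether it coincides with the
latter, and whether it passes to products \cite[Question~1]{HY}. Xu recently
settled both questions: there is a $\Delta^*$-mixing subshift which is not
full-scattering \cite[Theorem~1.2]{Xu}, and a finite product of
full-scattering maps is full-scattering \cite[Theorem~1.3]{Xu}.

In several related situations the size of the cover is irrelevant. Covers
with two members suffice to test ordinary scattering \cite[Theorem~2.1]{HY}.
For minimal maps, Zhang and Zhou proved that $2$-full-scattering and
$\Delta^*$-transitivity are each equivalent to mixing
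\cite[Theorem~1.2]{ZZ}. The size does matter for entropy. A map has
\emph{uniformly positive entropy (u.p.e.) of order $k$} if every non-trivial
open cover with at most $k$ members has positive entropy. This property
implies $k$-full-scattering \cite[Theorem~7.1]{HLY}, and it does not imply
u.p.e.\ of order $k+1$ \cite{HY06}.

Xu's proof of the product theorem embeds $X$ in $X^r$ by a map
$x\mapsto(T^{k_1}x,\ldots,T^{k_r}x)$, which is equivariant because time is
commutative. One is therefore led to the following problem.

\begin{question}\label{ques:main}
\mbox{}\par
\begin{enumerate}
\item Does $k$-full-scattering imply full-scattering for some finite $k$?
\item For which groups $G$ and orders $k$ are the $k$-full-scattering
$G$-systems closed under products?
\end{enumerate}
\end{question}

We give complete answers to both parts. The \emph{FC-center} $\FC(G)$ is the
normal subgroup formed by the elements with finite conjugacy class, and $G$ is
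\emph{ICC} if $\FC(G)$ is trivial.

\begin{theorem}\label{thm:hierarchy}
Let $2\leq k<\infty$.
\begin{enumerate}
\item Every countably infinite group has a subshift which is
$k$-full-scattering but not $(k+1)$-full-scattering.
\item There is a subshift $X\subset\{0,\ldots,k+1\}^{\Z}$ with dense periodic
points and u.p.e.\ of order $k$ such that $(X,\sigma)$ is $k$-full-scattering
but not $(k+1)$-full-scattering, while $(X,\sigma^{-1})$ is full-scattering.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite group and $2\leq k\leq\infty$. The following
are equivalent:
\begin{enumerate}
\item $\FC(G)$ is infinite;
\item every finite or countable product of $k$-full-scattering $G$-systems is
$k$-full-scattering;
\item the square of every $k$-full-scattering $G$-system is
$k$-full-scattering.
\end{enumerate}
If $\FC(G)$ is finite, there is a full-scattering $G$-subshift whose square is
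not even $2$-full-scattering. Assertion \textup{(2)} also holds for continuous
surjections in place of $G$-systems.
\end{theorem}

\begin{theorem}\label{thm:powers}
Let $2\leq k<\infty$.
\begin{enumerate}
\item If $X^{k!}$ is $k$-full-scattering, then so is $X\times Y$ for every
$k$-full-scattering $G$-system $Y$, and so are all powers of $X$.
\item Suppose that $\FC(G)$ is finite. There is a $G$-subshift $X$ such that
$X^d$ is $k$-full-scattering exactly when $d<k!$. Moreover, for every
$d\geq1$ there is a $G$-subshift $X$ such that $X^d$ is full-scattering and
$X^{d+1}$ is not.
\end{enumerate}
\end{theorem}

Thus the product theorem holds for virtually nilpotent groups and for
$\Z\times F_2$, and it fails for the free group $F_2$ and for the lamplighter
group. Xu's product theorem is the case $k=\infty$ of the last assertion of
Theorem~\ref{thm:main}. Since $2$-full-scattering of a map is equivalent to
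$\Delta^*$-mixing (Corollary~\ref{cor:delta}), Theorem~\ref{thm:hierarchy}(2)
strengthens his counterexample. It also shows that minimality cannot be
replaced by density of periodic points in the theorem of Zhang and Zhou.

All our examples restrict the words that can be read along the translates of a
sparse sequence. This idea is taken from \cite[Section~2]{Xu}, where the
restriction concerns only the set of letters that occur. The new point is that
over an ICC group one can restrict their \emph{order}. Along a suitable
subsequence of any sequence of times, at most one translate of the sparse set
connects different windows. A single ordering condition can be met by
permuting the patterns placed in the windows, but the conditions coming from
two factors may be incompatible. The sparse sequence is made of switching
elements, a tool from \cite{FHTV,FTV}. When $\FC(G)$ is infinite, its elements
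can instead be used to permute the open sets visited by an orbit.

\section{Cover complexity and hitting times}

From now on a \emph{sequence} in $G$ has pairwise distinct terms, and $k$ is
finite unless stated otherwise. To treat maps and groups together, we fix an
infinite set $S\subset G$. We call $X$ $k$-full-scattering \emph{along $S$} if
\eqref{eq:def} is required only for $C\subset S$. When $S$ is not mentioned,
$S=G$.

We say that $X$ has property $\Hk k$ along $S$ if, for all nonempty open sets
$V_1,\ldots,V_k\subset X$ and every sequence $(c_n)$ in $S$, there are
distinct indices $n_1,\ldots,n_k$ with
\[
 c_{n_1}^{-1}V_1\cap\cdots\cap c_{n_k}^{-1}V_k\neq\varnothing.
\]
It has the ordered property $\Ok k$ along $S$ if one can always take
$n_1<\cdots<n_k$.

The next lemma combines two arguments from \cite[Lemma~4.1 and Section~5]{Xu}.
Weak mixing is not available here, so isolated points need a separate
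treatment.

\begin{lemma}\label{lem:hitting}
A $G$-system is $k$-full-scattering along $S$ if and only if it has $\Hk k$
along $S$.
\end{lemma}

\begin{proof}
We may assume that $X$ is not a singleton. Suppose first that $X$ is
$k$-full-scattering along $S$. Let $2\leq r\leq k$, let $K_1,\ldots,K_r$ be
pairwise disjoint closed sets with nonempty interiors, and let $C\subset S$ be
infinite. Then
\begin{equation}\label{eq:visit}
 \text{there is }x\in X\text{ such that }Cx\text{ meets every }K_i.
\end{equation}
Otherwise the $r$ sets $\bigcap_{c\in C}c^{-1}(X\setminus K_i)$ cover $X$, and
the non-trivial cover $\U=\{X\setminus K_i:i\leq r\}$ satisfies
$p(\U,F)\leq r$ for all finite $F\subset C$.

Next we show that $X$ has no isolated point. If $x$ is isolated, the map
$c\mapsto c^{-1}x$ is finite-to-one on $S$. Indeed, on a set where this map is
constant, all preimages of the non-trivial cover $\{\{x\},X\setminus\{x\}\}$
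coincide. In particular the orbit of $x$ contains an isolated point $z\neq x$,
and $c\mapsto c^{-1}z$ is also finite-to-one on $S$. We can therefore choose
recursively an infinite $C\subset S$ with $c^{-1}x\neq(c')^{-1}z$ for all
$c,c'\in C$. This contradicts \eqref{eq:visit} for $K_1=\{x\}$ and
$K_2=\{z\}$.

It follows that any nonempty open sets $V_1,\ldots,V_k$ contain pairwise
disjoint closed sets $K_i\subset V_i$ with nonempty interiors. Now
\eqref{eq:visit} gives $\Hk k$, the visiting times being distinct by
disjointness.

Conversely, assume $\Hk k$. Suppose that a non-trivial cover
$\U=\{U_1,\ldots,U_k\}$, with repetitions allowed, satisfies $p(\U,F)\leq m$
for all finite subsets $F$ of an infinite set $C\subset S$. Let $\Omega_F$ be
the set of $m$-tuples of maps
$\omega_1,\ldots,\omega_m\colon C\to\{1,\ldots,k\}$ for which
\begin{equation}\label{eq:atoms}
 X=\bigcup_{s=1}^m\bigcap_{c\in F}c^{-1}U_{\omega_s(c)}.
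\end{equation}
The sets $\Omega_F$ are nonempty and compact, and they decrease as $F$ grows.
Hence one tuple satisfies \eqref{eq:atoms} for every $F$. Choose an infinite
$C'\subset C$ on which each $\omega_s$ is constant. Property $\Hk k$ for the
sets $X\setminus\overline{U_i}$ gives $c_1,\ldots,c_k\in C'$ and $x\in X$ with
$c_ix\notin U_i$ for all $i$. This point violates \eqref{eq:atoms} for
$F=\{c_1,\ldots,c_k\}$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $X$ have $\Ok k$ along $S$, and let $\mathcal V$ be a finite family of
nonempty open sets. Every infinite $C\subset S$ has an infinite subset $C'$
such that $\bigcap_{i=1}^kc_i^{-1}V_i\neq\varnothing$ for all distinct
$c_1,\ldots,c_k\in C'$ and all $V_1,\ldots,V_k\in\mathcal V$.
\end{lemma}

\begin{proof}
Enumerate $C$ and fix $(V_1,\ldots,V_k)\in\mathcal V^k$. Color each increasing
$k$-tuple of indices according to whether the corresponding intersection is
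empty. Ramsey's theorem yields an infinite homogeneous set, and $\Ok k$ shows
that the intersections on it are nonempty. Repeat this for each element of
$\mathcal V^k$. Since $\mathcal V^k$ is invariant under permutations, the
order of the times no longer matters.
\end{proof}

We also use a standard counting bound.

\begin{lemma}\label{lem:counting}
Let $\U=\{U_1,\ldots,U_k\}$ be an open cover and let $F\subset G$ be finite.
Suppose that for every $\omega\colon F\to\{1,\ldots,k\}$ there is a point
$x_\omega$ with $cx_\omega\notin U_{\omega(c)}$ for all $c\in F$. Then
$p(\U,F)\geq(k/(k-1))^{|F|}$.
\end{lemma}

\begin{proof}
The set $\bigcap_{c\in F}c^{-1}U_{\eta(c)}$ can contain $x_\omega$ only if
$\omega$ differs from $\eta$ everywhere. This leaves $(k-1)^{|F|}$ of the
$k^{|F|}$ maps $\omega$.
\end{proof}

The natural extension of a continuous surjection $(X,T)$ is the $\Z$-system
$\widetilde X=\{(x_j)_{j\geq0}:Tx_{j+1}=x_j\}$, on which $T$ acts
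coordinatewise. The projections $\pi_j\colon\widetilde X\to X$ are equivariant
and onto. Given finitely many nonempty open subsets of $\widetilde X$, there
is a $j$ such that each contains a set $\pi_j^{-1}V$ with $V$ nonempty and
open.

\begin{lemma}\label{lem:extension}
The system $(X,T)$ is $k$-full-scattering if and only if $\widetilde X$ is
$k$-full-scattering along $\Zp$.
\end{lemma}

\begin{proof}
Pulling back by $\pi_j$ preserves non-triviality and the numbers $p(\U,F)$,
which proves sufficiency. Now let $\{\widetilde U_1,\ldots,\widetilde U_k\}$
be a non-trivial open cover of $\widetilde X$. Choose $j$ and closed sets
$K_i\subset X$ with nonempty interiors such that
$\pi_j^{-1}K_i\cap\widetilde U_i=\varnothing$. Since $\pi_j$ is onto, the sets
$X\setminus K_i$ form a non-trivial cover of $X$. The given cover refines its
pullback, so it has at least the same complexity.
\end{proof}

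\section{A \texorpdfstring{$k$}{k}-full-scattering system which is not
\texorpdfstring{$(k+1)$}{(k+1)}-full-scattering}\label{sec:hierarchy}

Let $(b_n)_{n\geq1}$ be a sequence in $G$ and put $B=\{b_n:n\geq1\}$. We call
the sets $Bg$, $g\in G$, \emph{lines}. Let $L$ be a set of finite words over
$\{1,\ldots,q\}$ which contains all one-letter words and is closed under
deleting letters. A configuration $x\in\{0,1,\ldots,q\}^G$ is
\emph{admissible on $Bg$} if, for every $n$, erasing the zeros from
\[
 x(b_1g)\,x(b_2g)\cdots x(b_ng)
\]
leaves a word of $L$. Let $X_L$ be the set of configurations that are
admissible on all lines. It is closed and invariant under the shift action
$(gx)(h)=x(hg)$. It contains every configuration with a single nonzero entry.

Let $F\subset G$ be finite and nonempty, and suppose that the \emph{blocks}
$Fc_i$ are pairwise disjoint. By \emph{gluing} points $y_i\in X_L$ at the
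times $c_i$ we mean forming the configuration $x$ with
\[
 x(hc_i)=y_i(h)\quad(h\in F),\qquad x=0\ \text{ outside }\bigcup_iFc_i.
\]
Then $c_ix$ agrees with $y_i$ on $F$. If $Bg$ meets no block other than
$Fc_i$, then each $x(b_ng)$ equals $0$ or $y_i(b_ngc_i^{-1})$. Consequently
\begin{equation}\label{eq:glue}
 x\text{ is admissible on every line that meets at most one block.}
\end{equation}

Fix finite symmetric sets $E_1\subset E_2\subset\cdots$ which contain the
identity $e$ and exhaust $G$. Put $D_n=E_n\cup\{b_i^{\pm1}:i<n\}$. We call
$(b_n)$ \emph{sparse} if, for all $n$,
\begin{equation}\label{eq:sparse}
 b_n\notin D_n^5.
\end{equation}
Such a sequence can be chosen recursively. For a sparse sequence and any
$u\neq e$,
\begin{equation}\label{eq:sidon}
 b_j=ub_i\ \text{ and }\ b_j=b_iu\ \text{ each have finitely many solutions
 }(i,j).
\end{equation}
Indeed, a solution has $i\neq j$. If $u\in E_M$ with $M=\max(i,j)$, it gives
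$b_M\in D_M^2$, contrary to \eqref{eq:sparse}.

\begin{lemma}\label{lem:once}
Let $(b_n)$ be sparse and let $F\subset G$ be finite and nonempty. Every
sequence in $G$ has a subsequence $(c_n)$ such that the blocks $Fc_n$ are
pairwise disjoint, and any line meeting two blocks meets each block at most
once.
\end{lemma}

\begin{proof}
Disjointness is arranged recursively. By \eqref{eq:sidon}, the set
$R=\{g\in G:|Bg\cap F|\geq2\}$ is finite. If $Bg$ meets $Fc$ twice and also
meets $Fc'$, then $gc^{-1}\in R$ and $c'\in F^{-1}Bg$. Hence
$c'c^{-1}\in F^{-1}BR$.

Color each pair $n<m$ by the set of triples
$(f,r,\varepsilon)\in F\times R\times\{\pm1\}$ with
$(c_mc_n^{-1})^\varepsilon\in f^{-1}Br$. By Ramsey's theorem we may assume
that the color is constant, and it is enough to show that it is the empty set.
Suppose that it contains $(f,r,\varepsilon)$. For $n\in\{1,2\}$ and $l\geq3$,
write $(c_lc_n^{-1})^\varepsilon=f^{-1}b_{j(n,l)}r$. Then
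\[
 b_{j(1,l)}=
 \begin{cases}
  b_{j(2,l)}\,(rc_2c_1^{-1}r^{-1}),&\varepsilon=1,\\
  (fc_1c_2^{-1}f^{-1})\,b_{j(2,l)},&\varepsilon=-1.
 \end{cases}
\]
The element in parentheses is independent of $l$ and differs from $e$. Since
$l\mapsto j(1,l)$ is injective, this contradicts \eqref{eq:sidon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Take $q=k+1$, let $L$ consist of the words with at most $k$ different letters,
and put $X=X_L$. (Xu's example is the case $G=\Z$, $k=2$, $b_n=4^n$.) The sets
$\{x\in X:x(e)=i\}$, $1\leq i\leq k+1$, are nonempty and open, and no point
visits all of them at times in $B$. Thus $\Hk{k+1}$ fails along $B$, whatever
the sequence $(b_n)$.

(1) Let $(b_n)$ be sparse, and let $V_1,\ldots,V_k\subset X$ be nonempty open
sets. Choose $y_i\in V_i$ and a finite nonempty $F$ such that every point of
$X$ agreeing with $y_i$ on $F$ lies in $V_i$. Given a sequence in $G$, take
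the subsequence $(c_n)$ from Lemma~\ref{lem:once}, and glue $y_1,\ldots,y_k$
at $c_1,\ldots,c_k$. A line meeting two blocks carries at most $k$ nonzero
entries of the resulting configuration $x$. Together with \eqref{eq:glue},
this shows that $x\in X$. Since $c_ix\in V_i$, Lemma~\ref{lem:hitting}
completes the proof of (1).

(2) Let $G=\Z$ and $b_n=(4^n-1)/3$, so that $b_{n+1}-b_n=4^n$. We have already
seen that $(X,\sigma)$ is not $(k+1)$-full-scattering. Given
$F=\{-w,\ldots,w\}$, choose $m=4^j$ with $2w<m/4$, and consider the blocks
$F+sm$, $s\in\Z$. We claim that
\begin{equation}\label{eq:congruent}
 \begin{gathered}
 \text{if a line meets two of these blocks, then all its}\\
 \text{points in }F+m\Z\text{ are congruent modulo }m.
 \end{gathered}
\end{equation}
Note that $b_n\equiv b_j\pmod m$ for $n\geq j$. If $n<j\leq n'$, then
$b_{n'}-b_n$ is congruent to $b_j-b_n\in[m/4,m/3]$. Hence $t+b_n$ and
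$t+b_{n'}$ cannot both lie in $F+m\Z$. So the points of $t+B$ in $F+m\Z$
either all have index less than $j$ or all have index at least $j$. In the
first case their mutual distances are less than $m/3$, and they lie in one
block. In the second case they are congruent modulo $m$. This proves
\eqref{eq:congruent}.

Let $y_1,\ldots,y_k\in X$ and $\omega\colon\Z\to\{1,\ldots,k\}$. Glue
$y_{\omega(s)}$ at time $sm$, for all $s\in\Z$. By \eqref{eq:congruent}, the
nonzero entries on a line meeting two blocks belong to
$\{y_1(f),\ldots,y_k(f)\}$ for a single $f\in F$. The glued configuration
therefore lies in $X$. Thus, for any nonempty open $V_1,\ldots,V_k$, there is
an $m$ such that
\begin{equation}\label{eq:independent}
 \bigcap_{s\in\Z}\sigma^{-sm}V_{\omega(s)}\neq\varnothing
 \qquad\text{for every }\omega\colon\Z\to\{1,\ldots,k\}.
\end{equation}
A constant $\omega$ produces a periodic point, so periodic points are dense.
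Every infinite set contains $k$ elements that are congruent modulo $m$, so
\eqref{eq:independent} gives $\Hk k$. If $\{U_1,\ldots,U_k\}$ is a non-trivial
cover, apply \eqref{eq:independent} to $V_i=X\setminus\overline{U_i}$. By
Lemma~\ref{lem:counting}, the cover has entropy at least
$m^{-1}\log(k/(k-1))$.

It remains to verify $\Hk r$ along $-\Zp$ for every $r$. Given $r$ nonempty
open sets, choose points in them and a window $F$ as in (1), and take $m$ as
above. Every sequence in $-\Zp$ has a subsequence $c_1>c_2>\cdots$ whose terms
are congruent modulo $m$ and satisfy $c_n-c_{n+1}>c_1-c_n$. By translation
invariance, \eqref{eq:congruent} applies to the blocks $F+c_n$. Suppose that
$t+B$ meets the blocks with indices $\alpha<\beta<\gamma$, at the points
$t+b_l>t+b_{l'}>t+b_{l''}$. These points occupy the same position in their
blocks, so
\[
 b_l-b_{l'}=c_\alpha-c_\beta<c_\beta-c_\gamma=b_{l'}-b_{l''}.
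\]
This is impossible, because $b_l-b_{l'}\geq4^{l'}>b_{l'}$. Hence a line
meeting two blocks contains only two points of $\bigcup_n(F+c_n)$. As
$k\geq2$, gluing the chosen points at $c_1,\ldots,c_r$ gives a point of $X$.
By Lemma~\ref{lem:hitting}, $(X,\sigma^{-1})$ is full-scattering.
\end{proof}

\section{Permutation lemmas}

Write $\Sym(k)$ for the group of permutations of $\{1,\ldots,k\}$. Part (2) of
the following lemma is Xu's symmetric-group argument \cite[Lemma~4.2]{Xu}.

\begin{lemma}\label{lem:product}
The following hold along any infinite $S\subset G$.
\begin{enumerate}
\item If $X$ has $\Ok k$ and $Y$ has $\Hk k$, then $X\times Y$ has $\Hk k$.
\item If $X^{k!}$ has $\Hk k$, then $X$ has $\Ok k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider nonempty open rectangles $V_i\times W_i$, $1\leq i\leq k$, and an
infinite $C\subset S$. Take $C'$ from Lemma~\ref{lem:ramsey} for
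$\mathcal V=\{V_1,\ldots,V_k\}$. Property $\Hk k$ of $Y$ gives distinct
$c_1,\ldots,c_k\in C'$ with $\bigcap_ic_i^{-1}W_i\neq\varnothing$. By the
choice of $C'$, also $\bigcap_ic_i^{-1}V_i\neq\varnothing$.

(2) Index the coordinates by $\Sym(k)$ and apply $\Hk k$ to the sets
$W_i=\prod_\pi V_{\pi(i)}$. We get indices $n_1<\cdots<n_k$, a permutation
$\rho$ and a point $(x_\pi)_\pi$ with $c_{n_i}x_\pi\in V_{\pi(\rho(i))}$ for
all $i$ and $\pi$. Take $\pi=\rho^{-1}$.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $A\leq G$ be an abelian subgroup with $A\cap S$ infinite. If $X$ has
$\Hk2$ along $S$, then the action of $A$ on $X^r$ is topologically transitive
for every $r$.
\end{lemma}

\begin{proof}
For nonempty open $U,V$, put $N(U,V)=\{h\in A:hU\cap V\neq\varnothing\}$. By
$\Hk2$, every infinite subset of $A\cap S$ contains $c\neq c'$ with
$c'c^{-1}\in N(U,V)$. The set $N(U,U)$ is symmetric. Ramsey's theorem and
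$\Hk2$ therefore give an infinite $C\subset A\cap S$ with
$CC^{-1}\subset N(U,U)$. Applying $\Hk2$ once more inside $C$, we obtain
\begin{equation}\label{eq:petersen}
 N(U,U)\cap N(U,V)\neq\varnothing.
\end{equation}

The rest is the classical argument of Petersen \cite{Petersen} and Furstenberg
\cite{Furstenberg}. By \eqref{eq:petersen}, $A$ is transitive on $X$. Given
nonempty open $U_1,V_1,U_2,V_2$, choose $a,b\in A$ such that
$U=U_1\cap a^{-1}U_2\cap b^{-1}V_2$ is nonempty, and put $t=a^{-1}b$. If
$h\in N(U,U)\cap N(U,t^{-1}V_1)$, then $th\in N(U_1,V_1)\cap N(U_2,V_2)$.
Hence $A$ is transitive on $X^2$. In particular there is
$g\in N(U_1,U_2)\cap N(V_1,V_2)$, and commutativity gives
\[
 N(U_1\cap g^{-1}U_2,\,V_1\cap g^{-1}V_2)\subset N(U_1,V_1)\cap N(U_2,V_2).
\]
By induction, every finite intersection of sets $N(U,V)$ is nonempty.
\end{proof}

\begin{proposition}\label{prop:order}
Suppose that $\FC(G)$ contains an abelian subgroup $A$ with $A\cap S$
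infinite. Then $\Hk k$ along $S$ implies $\Ok k$ along $S$.
\end{proposition}

\begin{proof}
Let $V_1,\ldots,V_k\subset X$ be nonempty open sets. We first find nonempty
open sets $W_1,\ldots,W_k$ and elements $h_\pi\in A$ such that
\begin{equation}\label{eq:rearrange}
 h_\pi W_{\pi(i)}\subset V_i\qquad(\pi\in\Sym(k),\ 1\leq i\leq k).
\end{equation}
Start with $W_i=X$ and treat the permutations one at a time. Since $\Hk k$
implies $\Hk2$, Lemma~\ref{lem:weak} gives $h_\pi\in A$ with
$h_\pi W_{\pi(i)}\cap V_i\neq\varnothing$ for all $i$. Replace $W_{\pi(i)}$ by
$W_{\pi(i)}\cap h_\pi^{-1}V_i$. The inclusions obtained earlier remain valid.

Now let $(c_n)$ be a sequence in $S$. Each $h_\pi$ has finitely many
conjugates. After passing to a subsequence, we may therefore assume that
$c_n^{-1}h_\pi c_n=h'_\pi$ is independent of $n$, for every $\pi$. By $\Hk k$
there are $x\in X$, indices $n_1<\cdots<n_k$ and $\pi\in\Sym(k)$ with
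$c_{n_i}x\in W_{\pi(i)}$ for all $i$. Then \eqref{eq:rearrange} gives
\[
 c_{n_i}(h'_\pi x)=h_\pi c_{n_i}x\in V_i\qquad(1\leq i\leq k).\qedhere
\]
\end{proof}

\section{Finite self-products over ICC groups}\label{sec:icc}

In this section $G$ is ICC. In the notation of Section~\ref{sec:hierarchy}, we
choose $(b_n)$ to satisfy \eqref{eq:sparse} together with the switching
condition
\begin{equation}\label{eq:switch}
 b_n^{-1}ub_n\notin D_n^5\qquad\text{for all }u\in D_n\setminus\{e\}.
\end{equation}
This is possible by Neumann's theorem that a group is not a finite union of
cosets of subgroups of infinite index \cite{Neumann}. Indeed, for $u\neq e$
the set $\{b:b^{-1}ub=v\}$ is empty or is a coset of the centralizer of $u$,
which has infinite index. Each element excluded by \eqref{eq:sparse} is a
coset of the trivial subgroup.

\begin{lemma}\label{lem:cancel}
Suppose that
\[
 b_jb_i^{-1}=u\,b_{j'}b_{i'}^{-1}\,v,
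\]
where $(j-i)(j'-i')>0$, and $u,v\in E_M$ for $M=\max(i,j,i',j')$. If $j>i$,
then $j=j'$ and $u=e$. If $j<i$, then $i=i'$ and $v=e$.
\end{lemma}

\begin{proof}
Let $j>i$, so that $j'>i'$. If $j\neq j'$, then $b_M$ occurs exactly once in
the equation. Solving for it gives $b_M\in D_M^5$, which is excluded. Hence
$j=j'=M$, and
\[
 b_M^{-1}ub_M=b_i^{-1}v^{-1}b_{i'}\in D_M^3.
\]
By \eqref{eq:switch}, $u=e$. The case $j<i$ follows by inverting the equation.
\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}\label{lem:one-line}
Let $F\subset G$ be finite and nonempty. Every sequence in $G$ has a
subsequence $(c_n)$, with pairwise disjoint blocks $Fc_n$, for which one of
the following holds.
\begin{enumerate}
\item No line meets two blocks.
\item Exactly one line $Bg$ meets two blocks, and there are $f\in F$ and
$j_1<j_2<\cdots$ with $Bg\cap Fc_n=\{fc_n\}=\{b_{j_n}g\}$ for all $n$.
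\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the subsequence given by Lemma~\ref{lem:once}. For $n<m$, a
\emph{link} from $n$ to $m$ is a quadruple $(f,f',i,j)\in F^2\times\N^2$ such
that
\begin{equation}\label{eq:link}
 b_jb_i^{-1}=fc_mc_n^{-1}(f')^{-1}.
\end{equation}
This says that for $g=b_i^{-1}f'c_n=b_j^{-1}fc_m$ the line $Bg$ passes through
$f'c_n$ and $fc_m$. Every line meeting both blocks arises in this way, and
$i\neq j$ because the blocks are disjoint. The \emph{type} of the link is
$(f,f',\operatorname{sign}(j-i))$. By Ramsey's theorem we may assume that the
set of types of links from $n$ to $m$ is the same for all $n<m$. If it is
empty, (1) holds, so assume that it is not. Observe from \eqref{eq:link} that,
for fixed $n$, the number $\max(i,j)$ tends to infinity with $m$, uniformly
over all links from $n$ to $m$.

Fix a type that occurs, and fix $n<m$. For $l>m$, choose links $(f,f',i,j)$
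from $n$ to $l$ and $(f,f',i',j')$ from $m$ to $l$, both of this type. Then
\[
 b_jb_i^{-1}=b_{j'}b_{i'}^{-1}v,
 \qquad v=f'c_mc_n^{-1}(f')^{-1}\neq e.
\]
As $v$ does not depend on $l$, Lemma~\ref{lem:cancel} applies for all large
$l$. Since $v\neq e$, it gives $j>i$ and $j=j'$. So every type that occurs has
positive sign. Moreover, both links define the line $Bb_j^{-1}fc_l$.
Therefore
\begin{equation}\label{eq:triple}
 \text{for }n<m\text{ and all large }l,\text{ some line meets }
 Fc_n,\ Fc_m\text{ and }Fc_l.
\end{equation}

Next, let $(f_1,f_1',i,j)$ and $(f_2,f_2',i',j')$ be two links from $n$ to
$l$. They have positive sign, and
\[
 b_jb_i^{-1}=(f_1f_2^{-1})\,b_{j'}b_{i'}^{-1}\,\bigl(f_2'(f_1')^{-1}\bigr).
\]
If $l$ is large in terms of $n$, Lemma~\ref{lem:cancel} gives $j=j'$ and
$f_1=f_2$, so the two links define the same line. After a further thinning of
the sequence, exactly one line $\ell(n,m)=\ell(m,n)$ meets $Fc_n$ and $Fc_m$
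whenever $n\neq m$.

By \eqref{eq:triple}, $\ell(n,m)=\ell(n,l)$ for all large $l$. Hence
$\ell(n,m)$ does not depend on $m$, and by symmetry it does not depend on $n$.
Call this line $Bg$. By Lemma~\ref{lem:once}, it meets $Fc_n$ in a single
point $f_nc_n=b_{j_n}g$. The indices $j_n$ are distinct, so along a
subsequence $f_n$ is constant and $j_n$ increases. This is (2).
\end{proof}

We can now decide exactly which powers of $X_L$ are $k$-full-scattering. Call
a list $v_1,\ldots,v_k\in\{1,\ldots,q\}^d$ \emph{$L$-sortable} if there is
$\pi\in\Sym(k)$ such that
\begin{equation}\label{eq:sortable}
 v_{\pi(1)}^s\,v_{\pi(2)}^s\cdots v_{\pi(k)}^s\in L
 \qquad(1\leq s\leq d),
\end{equation}
where $v^s$ denotes the $s$th coordinate of $v$.

\begin{proposition}\label{prop:sortable}
The power $(X_L)^d$ is $k$-full-scattering if and only if every list of $k$
elements of $\{1,\ldots,q\}^d$ is $L$-sortable.
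\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hitting}, we may work with $\Hk k$. Assume that $(X_L)^d$
has this property, and let $v_1,\ldots,v_k$ be a list. Apply $\Hk k$ to the
sequence $(b_n)$ and the nonempty open sets
\[
 V_i=\{(x^1,\ldots,x^d):x^s(e)=v_i^s\text{ for all }s\}.
\]
We obtain $n_1<\cdots<n_k$, a permutation $\pi$ and points $x^s\in X_L$ with
$x^s(b_{n_i})=v^s_{\pi(i)}$. Admissibility on the line $B$ gives
\eqref{eq:sortable}.

Conversely, assume that all lists are sortable, and let
$V_1,\ldots,V_k\subset(X_L)^d$ be nonempty and open. Choose
$y_i=(y_i^1,\ldots,y_i^d)\in V_i$. Choose a finite nonempty $F$ such that any
point of $(X_L)^d$ which agrees with $y_i$ on $F$ in every coordinate belongs
to $V_i$. Given a sequence in $G$, take the subsequence $(c_n)$ from
Lemma~\ref{lem:one-line}. In case (1) of that lemma, let $\pi$ be the
identity. In case (2), put $v_i^s=\max(y_i^s(f),1)$ and let $\pi$ satisfy
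\eqref{eq:sortable}.

For each $s$, let $x^s$ be obtained by gluing
$y^s_{\pi(1)},\ldots,y^s_{\pi(k)}$ at $c_1,\ldots,c_k$. By \eqref{eq:glue},
admissibility needs to be checked only on the exceptional line of case (2).
Along that line $x^s$ vanishes, except possibly for the entries
\[
 y^s_{\pi(1)}(f),\ \ldots,\ y^s_{\pi(k)}(f),
\]
which appear in this order because $j_1<\cdots<j_k$. The nonzero ones are
obtained by deleting letters from the word in \eqref{eq:sortable}. Hence
$x=(x^1,\ldots,x^d)$ lies in $(X_L)^d$, and $c_ix\in V_{\pi(i)}$ for all $i$.
\end{proof}

\section{Proof of the product theorem}

We first reduce the case of a finite FC-center to the ICC case.

\begin{lemma}\label{lem:quotient}
If $\FC(G)$ is finite, then $\overline G=G/\FC(G)$ is a countably infinite ICC
group. A $\overline G$-system is $k$-full-scattering if and only if it is
$k$-full-scattering as a $G$-system.
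\end{lemma}

\begin{proof}
If the image of $g$ has finitely many conjugates in $\overline G$, then the
conjugates of $g$ lie in finitely many cosets of a finite group. So
$g\in\FC(G)$. For the second assertion, note that a subset of $G$ is infinite
exactly when its image is, and that $p(\U,F)$ depends only on the image of
$F$.
\end{proof}

Composition with the quotient map identifies each $\overline G$-subshift with
a $G$-subshift.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\FC(G)$ is infinite. The centralizer of a finite subset of
$\FC(G)$ has finite index in $G$, so it has infinite intersection with
$\FC(G)$. We can therefore choose recursively infinitely many commuting
elements of $\FC(G)$. They generate an infinite abelian subgroup $A$.

Let $k$ be finite. By Lemma~\ref{lem:hitting} and
Proposition~\ref{prop:order}, every $k$-full-scattering $G$-system has
$\Ok k$. By Lemma~\ref{lem:product}(1) and induction, finite products of such
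systems have $\Hk k$. So do countable products, since finitely many basic open
sets involve only finitely many coordinates. This proves (2) for all finite
$k$, and hence for $k=\infty$.

The same argument applies along $S=\Zp$ when $G=A=\Z$. The natural extension
of a product is the product of the natural extensions, so
Lemma~\ref{lem:extension} gives (2) for continuous surjections.

Clearly (2) implies (3). Suppose finally that $\FC(G)$ is finite. By
Lemma~\ref{lem:quotient}, we may assume that $G$ is ICC. Take $q=2$ and
\begin{equation}\label{eq:monotone}
 L=\{2^a1^b:a,b\geq0\}.
\end{equation}
Any list of letters can be put in nonincreasing order, so $X_L$ is
full-scattering by Proposition~\ref{prop:sortable}. The list $(1,2),(2,1)$ is
not $L$-sortable, because in either order one coordinate reads $12$. Thus
$X_L\times X_L$ is not $2$-full-scattering, and (3) fails for every $k$.
\end{proof}

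\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Part (1) follows from Lemmas~\ref{lem:hitting} and~\ref{lem:product}. For (2)
we may again assume that $G$ is ICC and use Proposition~\ref{prop:sortable}.

Let $q=k$, and let $L$ consist of the words from which $12\cdots k$ cannot be
obtained by deleting letters. The only word of length $k$ outside $L$ is
$12\cdots k$. So, for a given list of length $k$, each coordinate rules out at
most one permutation in \eqref{eq:sortable}. If $d<k!$, some permutation
remains. If $d\geq k!$, assign to each $\pi$ its own coordinate $s$, and
choose a list with $v^s_{\pi(i)}=i$ for all $i$. This list is not sortable.

For the last assertion, let $q=d+1$, and let $L$ consist of the words with at
most $q^d$ runs, a run being a maximal string of equal consecutive letters.
Deleting a letter does not increase the number of runs. Any list in
$\{1,\ldots,q\}^d$ is sorted by making equal elements consecutive, so
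$(X_L)^d$ is full-scattering. Now list all $q^{d+1}$ elements of
$\{1,\ldots,q\}^{d+1}$. In any order, each of the $q^{d+1}-1$ steps changes at
least one coordinate. But $d+1$ words of $L$ have at most
\[
 (d+1)(q^d-1)=q^{d+1}-q<q^{d+1}-1
\]
changes in total. Hence $(X_L)^{d+1}$ is not full-scattering.
\end{proof}

We close with two consequences of Proposition~\ref{prop:order}. For minimal
maps and covers with two members, compare
\cite[Theorem~1.2 and Remark~1.3]{ZZ}.

\begin{corollary}\label{cor:delta}
For a continuous surjection, $2$-full-scattering, $\Delta^*$-transitivity and
$\Delta^*$-mixing are equivalent.
\end{corollary}

\begin{proof}
For $c<c'$, surjectivity shows that $T^{-c}U\cap T^{-c'}V\neq\varnothing$ if
and only if $U\cap T^{-(c'-c)}V\neq\varnothing$. Every sequence in $\Zp$ has
an increasing subsequence. So $\Delta^*$-transitivity is property $\Ok2$ along
$\Zp$ for the natural extension. By Proposition~\ref{prop:order} and
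Lemmas~\ref{lem:hitting} and~\ref{lem:extension}, this is equivalent to
$2$-full-scattering, which passes to the square by Theorem~\ref{thm:main}.
Finally, $\Delta^*$-transitivity passes from the square to its factor $X$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $X$ be a full-scattering $G$-system with $\FC(G)$ infinite, or a
full-scattering continuous surjection. Every infinite set of times contains a
sequence $(a_n)$ such that
\[
 \liminf_{n\to\infty}\frac1n\log p(\U,\{a_1,\ldots,a_n\})
 \geq\log\frac{k}{k-1}
\]
for every $k$ and every non-trivial open cover $\U$ with $k$ members.
\end{corollary}

\begin{proof}
In the case of a map, pass to the natural extension and work along $\Zp$. By
Proposition~\ref{prop:order}, $\Ok r$ holds for all $r$. Let $W_1,W_2,\ldots$
be a base of nonempty open sets. Lemma~\ref{lem:ramsey} gives infinite subsets
$C_1\supset C_2\supset\cdots$ of the given set with the following property:
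any choice of sets from $\{W_1,\ldots,W_m\}$ at no more than $m^2$ distinct
times in $C_m$ is realized by some orbit. Choose distinct $a_m\in C_m$.

Let $n$ be large and $m=\lceil\sqrt n\,\rceil$. The complement of each member
of $\U$ then contains one of $W_1,\ldots,W_m$. So Lemma~\ref{lem:counting}
applies to $F=\{a_m,\ldots,a_n\}\subset C_m$, and gives
$p(\U,F)\geq(k/(k-1))^{n-m+1}$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:growth} also fails whenever $\FC(G)$ is finite. In the
subshift given by \eqref{eq:monotone}, the cover by $\{x(e)\neq1\}$ and
$\{x(e)\neq2\}$ satisfies $p(\U,F)\leq|F|+1$ for all finite $F\subset B$, as
one sees by cutting $F$ after the last occurrence of the letter $2$. All the
subshifts $X_L$ contain a fixed point. We do not know whether the
counterexamples in Theorem~\ref{thm:main} can be made minimal.
\end{remark}

\end{document}
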